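\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\def\eps{\epsilon}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\CP{\mathbb{CP}}
\def\cP{\mathcal P}
\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\cW{\mathcal W}
\def\DT{\mathcal{DT}}
\def\ov{\overline}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\title[Arbitrary perturbations of a singular point of codimension $k$]
{Dynamics of arbitrary perturbations of a vector field with a singular point of codimension $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

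\begin{abstract}
We determine the bifurcation diagram, on a small disk, of every holomorphic family of vector fields $\dot z=\omega_\eps(z)$ unfolding a singular point of multiplicity $k+1$. The number of parameters is arbitrary and there is no genericity assumption. To the family we attach polynomials $P_\eps$ and $2k$ boundary fluxes. In the Douady--Estrada--Sentenac coordinates of $P_\eps$, trajectories that are twice tangent to the boundary occur along at most $4k^2$ explicit convex walls. These walls and the collisions of singular points account for all bifurcations. For every one-parameter family the double tangency locus is a finite union of real analytic arcs. For versal families with non-resonant flux we enumerate all the strata of the diagram and prove that they are contractible.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let
\[
\dot z=\omega_0(z)=z^{k+1}+O(z^{k+2}),\qquad k\ge1,
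\]
be a germ of holomorphic vector field with a parabolic point of codimension $k$, and let $\omega_\eps$, $\eps\in(\C^q,0)$, be a holomorphic unfolding of it. Kostov's theorem \cite{K,KR2} conjugates $\omega_\eps$ to
\begin{equation}\label{eq:kostov}
\dot z=\frac{z^{k+1}+c_{k-1}(\eps)z^{k-1}+\dots+c_0(\eps)}{1+A(\eps)z^k}.
\end{equation}
Which real-time phase portraits does $\omega_\eps$ have on a fixed small disk $D=B(0,r)$, and for which parameters do they change?

Ch\'eritat and Rousseau \cite{CR} answered this when $q=1$ and $\partial_\eps\omega_\eps(0)\neq0$ at $\eps=0$. There are $2k$ points of tangency with $\partial D$. They proved that bifurcations at $\eps\ne0$ occur exactly when a trajectory joins two of these points, and that this happens along $4k^2$ analytic arcs. Generic two-parameter families were then studied by Klime\v s and Rousseau \cite{KR1} and, when the origin remains singular, by Rousseau \cite{Ro}. Both papers work mainly with a polynomial model on $\CP^1$, and parts of their descriptions are conjectural. For non-generic one-parameter families, Rib\'on \cite{Ri1,Ri2} showed that the real flow has a stable behavior outside finitely many directions of the parameter, and studied its instability near these directions.

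In this paper we remove both hypotheses of \cite{CR}. The number $q$ is arbitrary, the singular points may split at different scales, and some of them may remain multiple.

\medskip

In Section~\ref{sec:poly} we recall the classification of polynomial vector fields. For all but finitely many directions, the time surface of a polynomial $P$ is cut into strips and half-planes of that direction. It is described by a non-crossing matching $\sigma$ and one complex number $\chi_j$ per strip.

In Section~\ref{sec:unf} we prove a variant of Kostov's theorem with normal form $P_\eps/(1+\kappa P_\eps')$. Its advantage is that the periods of $\omega_\eps$ are exactly those of $P_\eps$, up to an explicit bounded shift.

Section~\ref{sec:geom} contains the main result, Theorem~\ref{thm:model}. The phase portrait of $\omega_\eps$ on $\ov D$ is that of an explicit piecewise translation. It depends only on $\sigma$, on the numbers $\Im\chi_j$ of $P_\eps$, and on the fluxes through the $2k$ arcs of $\partial D$ between tangency points. This holds for every small $\eps$.

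In Section~\ref{sec:bif} we deduce the bifurcation diagram.
\begin{itemize}
\item For every family, the bifurcation locus is the union of the collision locus and of the double tangency locus. In the coordinates above, the latter is given by at most $4k^2$ convex walls (Theorem~\ref{thm:all}).
\item For every one-parameter family, the double tangency locus is a finite union of analytic arcs (Theorem~\ref{thm:one}).
\item For a versal family whose fluxes avoid finitely many explicit hyperplanes, all strata are contractible. They correspond bijectively to the faces of the wall arrangements that are bounded below (Theorem~\ref{thm:versal}). For instance, when $k=2$ there are exactly $56$ regions of structural stability on the disk, while there are $2$ on $\CP^1$.
\end{itemize}

Cutting a disk into gates along a rotated flow is not a new idea. It appears in Oudkerk's theory of parabolic implosion \cite{O}, and related decompositions are used in \cite{DES,Ri1,KS}. The shifted periods are the pseudoperiods suggested in a remark of \cite{CR}. What is added here is the exact description of the unrotated flow on a full neighborhood of $\eps=0$, and the global structure of the strata.

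The enumeration of strata is the only result that needs a genericity assumption, and we have no closed formula for their number. We do not compute $\sigma$ and the $\chi_j$ along particular subfamilies, so the conjectures of \cite{KR1,Ro} on the shape of the periodgon are not addressed.

\section{Study of polynomial vector fields on \texorpdfstring{$\CP^1$}{CP1}}\label{sec:poly}

For a vector field $\omega$ we write $dt=dz/\omega$. Lengths of curves are measured with $|dt|$, and the \emph{holonomy} of a path is the integral of $dt$ along it. The \emph{period} of a singular point $z$ is $\mu(z)=2\pi i\operatorname{Res}_z dt$, and $\mu_J=\sum_{z\in J}\mu(z)$. A \emph{$\theta$-trajectory} is a trajectory of $e^{i\theta}\omega$. We set
\[
w_\theta(\chi)=\Re\chi\,\sin\theta-\Im\chi\,\cos\theta,\qquad \Theta=[\pi/6,5\pi/6].
\]

Let $\cP\simeq\C^k$ be the space of monic centered polynomials of degree $k+1$. Those with exactly $n$ distinct roots form a complex manifold $\cP_n$ of dimension $n-1$.

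For $P\in\cP$, infinity is a conical point of angle $2\pi k$. A \emph{saddle connection} is a $\theta$-trajectory from $\infty$ to $\infty$, for some $\theta$. Its holonomy is $-\mu_J$, where $J$ is the set of roots on its right. So there are at most $2^{k+1}$ such holonomies. A direction $\theta\in(0,\pi)$ is \emph{regular} if no saddle connection is parallel to $e^{i\theta}$.

The $\theta$-separatrices divide a neighborhood of $\infty$ into $2k$ ends. For $j\in\Z/k$, the $j$-th \emph{entry end} contains the asymptotic direction $(2j+1)\pi/k$, and the $j$-th \emph{exit end} contains the direction $2j\pi/k$.

\begin{definition}
A \emph{matching} is an injective map $\sigma:I_\sigma\to\Z/k$, with $I_\sigma\subset\Z/k$, such that the segments $[e^{(2j+1)\pi i/k},e^{2\sigma(j)\pi i/k}]$ are disjoint. It is \emph{complete} if $I_\sigma=\Z/k$. We define $m_j\in\{1,\dots,k\}$ by $m_j\equiv\sigma(j)-j\bmod k$.
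\end{definition}

The next theorem is due to Douady, Estrada and Sentenac \cite{DES} for simple roots, and to Branner and Dias \cite{BD} in general. For the dependence on parameters see \cite{DT}. It is stated there for $\theta=0$, and a rotation of $z$ gives the other directions.

\begin{theorem}\label{thm:DES}
If $\theta$ is regular for $P$, the $\theta$-separatrices cut the time surface into strips and half-planes. Each boundary line contains $\infty$ once. There is a matching $\sigma$ such that the strips are indexed by $j\in I_\sigma$, the $j$-th strip having the entry end $j$ on its left and the exit end $\sigma(j)$ on its right.

Call \emph{core} the segment joining these two ends, and let $\chi_j$ be its holonomy. The cores divide $\C$ into $|I_\sigma|+1$ regions, each containing one root. The set $J_j$ of roots on the right of the $j$-th core has total multiplicity $m_j$.

For every $\theta\in(0,\pi)$ and every matching $\sigma$, the map $P\mapsto(\chi_j)$ is a homeomorphism from the corresponding set $\cC(\theta,\sigma)$ of polynomials onto $\{w_\theta>0\}^{I_\sigma}$.
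\end{theorem}

We call $\cC(\theta,\sigma)$ a \emph{cell}. By invariance of domain it is open in $\cP_{|I_\sigma|+1}$. Since $\chi_j=-\mu_{J_j}$, the periods, whose sum is zero, are local holomorphic coordinates on each $\cP_n$. The $j$-th strip has width $w_\theta(\chi_j)$. A saddle connection, suitably oriented, crosses some strips $j_1,\dots,j_p$ from left to right, and its holonomy is $\chi_{j_1}+\dots+\chi_{j_p}$.

Let $d(P)$ be the largest modulus of a root. Put $\|\chi\|=\max(|\Re\chi|,|\Im\chi|)$, and let $\ell(P)$ be the least value of $\|\chi\|$ on holonomies of saddle connections, with $\ell(z^{k+1})=\infty$. A simple curve from $\infty$ to $\infty$ is \emph{separating} if it has roots on both sides.

\begin{lemma}\label{lem:size}
There are $c,C>0$, depending only on $k$, such that the following holds for $P\ne z^{k+1}$.
\begin{enumerate}
\item For some regular $\theta\in\Theta$ all the widths are at least $c\,\ell(P)$.
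\item $c\,d(P)^{-k}\le\ell(P)\le C\,d(P)^{-k}$.
\item If $P,\tilde P\in\cC(\theta,\sigma)$ with $\theta\in\Theta$, and all the $\tilde\chi_j-\chi_j$ are real and nonnegative, then $d(\tilde P)\le C\,d(P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $\theta$ at a definite distance from the at most $2^{k+1}$ directions of saddle connections.

(2) Write $d=d(P)$. A separating curve meets $\{|z|\le d\}$, and $|P(z)|\le(2|z|)^{k+1}$ outside this disk. So its length is at least a constant times $d^{-k}$. Saddle connections are separating, which gives the lower bound.

The roots have barycenter $0$, so some straight line separates them and stays at distance $d/2k$ from all of them. Its length is $O(d^{-k})$. One $\theta$-trajectory chosen in each strip gives a tree connecting all the roots. Hence the line meets all the $\theta$-trajectories of some strip, and its length is at least the width of that strip. Now use (1).

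(3) Map each strip of $\tilde P$ to that of $P$ by the real linear map fixing $e^{i\theta}$ and sending $\tilde\chi_j$ to $\chi_j$. It multiplies horizontal vectors by a number in $(0,1]$, so its norm is at most $4$. Use translations on the half-planes. This sends a separating curve of length $O(d(\tilde P)^{-k})$ to a separating curve for $P$. Apply the lower bound found in (2).
\end{proof}

\begin{lemma}\label{lem:short}
\begin{enumerate}
\item Let a saddle connection be parallel to $e^{i\theta_0}$, $\theta_0\in(0,\pi)$, and shortest with this property. Up to orientation, it is a core for every $\theta\neq\theta_0$ close to $\theta_0$.
\item Near $P$ in $\cP_n$, $n\ge2$, the function $\ell$ is the minimum of $\|\chi\|$ over the continuations of the saddle connections realizing $\ell(P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write its holonomy as $\pm(\chi_{j_1}+\dots+\chi_{j_p})$. The widths of the terms are positive and their sum tends to $0$ as $\theta\to\theta_0$. The terms belong to a fixed finite set. So for $\theta$ close to $\theta_0$ they are parallel to $e^{i\theta_0}$ and equally oriented. Minimality gives $p=1$.

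(2) Work in a cell. A saddle connection is specified by its sequence of strips and by the sides on which it passes the intermediate vertices. These are open conditions, so it persists. Those realizing $\ell$ near $P$ cross a bounded number of strips. A limit of them is a chain of equally directed saddle connections of $P$, whose norms add up to at most $\ell(P)$. The chain therefore has a single member.
\end{proof}

\section{Unfoldings of vector fields}\label{sec:unf}

For $P\in\cP$ and $\kappa\in\C$ set
\[
\Omega_{P,\kappa}=\frac{P}{1+\kappa P'},\qquad\text{so that}\qquad
\frac{dz}{\Omega_{P,\kappa}}=\frac{dz}{P}+\kappa\,\frac{dP}{P}.
\]
We call the family $\omega_\eps$ \emph{versal} if $q=k$ and the Taylor coefficients of $1,z,\dots,z^{k-1}$ in $\omega_\eps$ have independent differentials at $\eps=0$.

\begin{theorem}\label{thm:nf}
For every unfolding there are holomorphic germs $P_\eps\in\cP$, $\kappa_\eps\in\C$ and $\varphi_\eps(z)$, with $P_0=z^{k+1}$ and $\varphi_0(z)=z+O(z^2)$, such that
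\[
\omega_\eps=\varphi_\eps^*\,\Omega_{P_\eps,\kappa_\eps}.
\]
If the family is versal, then $\eps\mapsto P_\eps$ is a local biholomorphism.
\end{theorem}

\begin{proof}
The germ $\omega_0$ is conjugate to $z^{k+1}/(1+Az^k)$ by a map tangent to the identity, see \cite{KR2}. So we may assume that $\omega_0=\Omega_0:=\Omega_{z^{k+1},\kappa_0}$, with $\kappa_0=A/(k+1)$.

Let $B$ be a small disk centered at $0$, and $X$ the Banach space of holomorphic functions on $B$ with bounded derivative. The map
\[
\Psi:X\times\cP\times\C\to H^\infty(B),\qquad
\Psi(\varphi,P,\kappa)=(\Omega_{P,\kappa}\circ\varphi)/\varphi',
\]
is holomorphic near $(\mathrm{id},z^{k+1},\kappa_0)$. At this point, $g=D\Psi(v,Q,\alpha)$, with $\deg Q<k$, is given by
\[
-\frac{g}{\Omega_0^2}=-\frac{Q}{z^{2k+2}}+\frac{(k+1)\alpha}{z}
+\Big(\frac{v}{\Omega_0}+\frac{\kappa_0Q}{z^{k+1}}\Big)'.
\]
Given any $g$, choose $Q$ to match the polar terms of orders $k+3$ to $2k+2$, and $\alpha$ to match the residue. The remainder has a primitive with a pole of order at most $k+1$, and this provides $v\in X$.

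Thus $D\Psi$ is onto, and its kernel is the line spanned by $(\Omega_0,0,0)$. So $\Psi$ has a local holomorphic section, which we apply to $\omega_\eps$. Finally $Q\equiv g\bmod z^k$, which proves the last claim.
\end{proof}

For $\omega=\varphi^*\Omega_{P,\kappa}$ we identify the singular points of $\omega$ with the roots of $P$. If a set $J$ of them has total multiplicity $m(J)$, then
\begin{equation}\label{eq:periods}
\mu_J(\omega)=\mu_J(P)+2\pi i\kappa\,m(J).
\end{equation}

\section{A geometric model}\label{sec:geom}

Two phase portraits on closed disks are \emph{equivalent} if some homeomorphism sends singular points to singular points and oriented trajectories to oriented trajectories.

\subsection{About the boundary}

We join $P$ to $\omega=\varphi^*\Omega_{P,\kappa}$ by the path
\begin{equation}\label{eq:path}
\omega^s=(\varphi^s)^*\Omega_{P,s\kappa},\qquad
\varphi^s=\mathrm{id}+s(\varphi-\mathrm{id}),\qquad 0\le s\le1.
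\end{equation}
The $\omega_0^s$ form a compact family of germs $z^{k+1}+O(z^{k+2})$. We fix any $r$ so small that the $\varphi_0^s$ are univalent near $\ov D$, and that the $\omega_0^s$ are holomorphic there, vanish only at $0$, and satisfy
\begin{equation}\label{eq:concave}
\Re\big(z\omega'(z)/\omega(z)\big)>1
\end{equation}
for $0<|z|\le r$. A field \eqref{eq:path} is \emph{admissible} if $(\varphi,P,\kappa)$ lies in a small neighborhood of $(\varphi_0,z^{k+1},\kappa_0)$. We shall shrink this neighborhood finitely many times. Let $C_0$ bound the length of $\partial D$ for all admissible fields.

By \eqref{eq:concave}, $\arg(\omega/z)$ increases strictly along $\partial D$, by $2\pi k$ in total. So there are $2k$ tangency points $T_m$, $m\in\Z/2k$, which depend real analytically on the field. We number them by continuity from $\arg T_m=(m+\frac12)\pi/k$ for $z^{k+1}$.

The flow enters through the counterclockwise arcs $A_j=[T_{2j},T_{2j+1}]$ and exits through $R_j=[T_{2j-1},T_{2j}]$. In the time coordinate, $A_j$ is the right half of a convex oval and $R_j$ is the left half of one, the domain lying outside the oval. The points $T_{2j}$ are their tops and the points $T_{2j\pm1}$ their bottoms. The \emph{flux} of $\omega$ is $f=(a_j,b_j)_{j\in\Z/k}$, where
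\[
a_j=-\Im\int_{A_j}dt>0,\qquad b_j=\Im\int_{R_j}dt>0.
\]
Put $|f|=\sum(a_j+b_j)\le C_0$, and let $f_\eps$ be the flux of $\omega_\eps$. By \eqref{eq:periods},
\begin{equation}\label{eq:total}
\textstyle\sum_j(b_j-a_j)=(k+1)\Im(2\pi i\kappa).
\end{equation}

Let $\gamma$ be a simple path across $D$, with the boundary arc $\beta$ and the set $J$ of singular points on its right. The residue theorem gives
\begin{equation}\label{eq:residue}
\int_\gamma dt=\int_\beta dt-\mu_J(\omega).
\end{equation}
A \emph{$\theta$-chord} is a piece of $\theta$-trajectory with both ends on $\partial D$, possibly equal, and with its interior in $D$. A $0$-chord from $T_m$ to $T_{m'}$ is a \emph{double tangent trajectory}. We write $\cD(\omega)$ for the set of pairs $(m,m')$ that occur.

\begin{lemma}\label{lem:long}
Given $K$, one can shrink the admissible neighborhood so that all chords, in all directions, are longer than $K$.
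\end{lemma}

\begin{proof}
Along a $\theta$-trajectory, the first two derivatives of $\log|z|$ are $\Re\zeta$ and $\Re\big(\zeta^2(z\omega'/\omega-1)\big)$, where $\zeta=e^{i\theta}\omega/z$. So $|z|$ has no local minimum where \eqref{eq:concave} holds. Given $\delta>0$, we may assume that \eqref{eq:concave} and $|\omega|\le C|z|^{k+1}$ hold for $\delta\le|z|\le r$, with $C$ independent of $\delta$. Every chord then reaches $|z|=\delta$, and its length exceeds $\int_\delta^r dx/(Cx^{k+1})$.
\end{proof}

\begin{lemma}\label{lem:free}
There is a real analytic family $\omega[\eps,P,f]$, defined for $(\eps,P,f)$ near $(0,z^{k+1},f_0)$, whose members have the form $\varphi^*\Omega_{P,\kappa}$ and have flux $f$, and such that $\omega[\eps,P_\eps,f_\eps]=\omega_\eps$.
\end{lemma}

\begin{proof}
Take $\varphi=\varphi_\eps+v$ and $\kappa=\kappa_\eps+\alpha$, with $v$ a polynomial of degree less than $2k$. We differentiate $\Im\int_{T_m}^{T_{m+1}}dt$ at the base point. The motion of the endpoints contributes nothing, since $\Im dt$ vanishes along $\partial D$ there. The variation due to $v$ is the increment of $\Im\big(v/(\Omega_0\circ\varphi_0)\big)$ from $T_m$ to $T_{m+1}$. By interpolation we obtain every vector of $\R^{2k}$ with zero sum, and by \eqref{eq:total} the parameter $\alpha$ changes the sum. Restrict $(v,\alpha)$ to a real subspace on which this differential is bijective, and apply the implicit function theorem.
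\end{proof}

\subsection{The model and its walls}

Let $\sigma$ be a matching, $y\in\R^{I_\sigma}$, and $f=(a_j,b_j)$ a vector with positive entries. For each $j\in\Z/k$ take a vertical line $L_j$ with coordinate $u$, containing $A_j=[0,a_j]$, and a vertical line $L'_j$ with coordinate $v$, containing $R_j=[0,b_j]$.

\begin{definition}\label{def:model}
The model $M(\sigma,y,f)$ is the following surface, with the flow to the right along horizontal lines.
\begin{itemize}
\item For $j\in I_\sigma$, take a vertical strip, the \emph{gate} $j$, with left side $L_j$ and right side $L'_{\sigma(j)}$. The flow leads from $u$ to $v=u-y_j$.
\item Attach a right half-plane to each unused $L_j$ and a left half-plane to each unused $L'_j$.
\item Identify $v\ge b_j$ on $L'_j$ with $u=v-b_j+a_j$ on $L_j$.
\item Identify $v\le0$ on $L'_j$ with $u=v$ on $L_{j-1}$.
\end{itemize}
\end{definition}

This is the gluing pattern of Theorem~\ref{thm:DES}, with $\infty$ opened up into a circle formed by the $A_j$ and $R_j$. So $M$ is a closed disk minus $|I_\sigma|+1$ points, which we call its singular points. They are the vertices of a tree whose edges are the gates. The points $T_m$ and the set $\cD$ are defined as before.

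A trajectory leaving the gate $j$ either stops on $R_{\sigma(j)}$, or passes above it and reaches $L_{\sigma(j)}$, or passes below it and reaches $L_{\sigma(j)-1}$. In the last two cases it \emph{turns around} the singular point at the upper, respectively lower, end of the gate. The record of these choices is its \emph{itinerary}.

The \emph{core} of the gate $j$ is the segment from the bottom of $A_j$ to the bottom of $R_{\sigma(j)}$. It separates the disk and has $J_j$ on its right. Trajectories cross it towards $J_j$ if $y_j>0$, and away from $J_j$ if $y_j<0$. Thus each trajectory crosses each core at most once.

It follows that a half-trajectory passing through infinitely many gates ends up turning around a single point. The return map there is a translation. So every half-trajectory reaches the boundary, is periodic, or tends to a singular point.

\begin{proposition}\label{prop:walls}
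For each $\sigma$ and $(m,m')$, the \emph{wall}
\[
W_{m,m'}(\sigma)=\{(y,f)\mid (m,m')\in\cD(M(\sigma,y,f))\}
\]
is either empty or defined by conditions
\begin{equation}\label{eq:wall}
y_{j_1}+\dots+y_{j_p}=\lambda_p(f),\qquad
\pm\big(y_{j_1}+\dots+y_{j_l}-\lambda_l(f)\big)>0\quad(1\le l<p).
\end{equation}
Here $j_1,\dots,j_p$ are distinct gates and the $\lambda_l$ are linear forms with integer coefficients. The gates, forms and signs are read off from an itinerary that depends only on $(\sigma,m,m')$. If $\sigma$ is complete, all $4k^2$ walls are non-empty for every $f$.
\end{proposition}

\begin{proof}
Suppose a trajectory meets the middle line of a gate twice. Its arc between two consecutive crossings and a segment of that line form a Jordan curve, which traps its past or its future. So it cannot have both ends on the boundary.

A double tangent trajectory therefore follows a sequence of distinct gates. The first and the last are determined by $m$ and $m'$. If they coincide, then $p=1$. Otherwise the points around which it successively turns form a path without backtracking in the tree. This must be the path joining the first gate to the last one. Around each vertex the succession of gates is prescribed, so there is at most one itinerary. When $\sigma$ is complete there is exactly one, since no half-plane interrupts a turn.

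Following the itinerary in Definition~\ref{def:model} gives \eqref{eq:wall}. The partial sums are independent linear forms, so this system has solutions.
\end{proof}

For fixed $f$, the connected components of the level sets of $y\mapsto\cD$ are the \emph{faces} of $(\sigma,f)$. By \eqref{eq:wall} they are finite in number, and each is open in its level set.

\begin{proposition}\label{prop:trivial}
On a connected set of pairs $(y,f)$ where $\cD$ is constant, all the models are equivalent, by maps respecting the singular points and the $T_m$. The faces are convex.
\end{proposition}

\begin{proof}
Consider the $4k$ half-trajectories issued from the $T_m$, stopped when they return to the boundary. Those that are double tangent have a fixed itinerary by Proposition~\ref{prop:walls}. For the others, each step is decided by strict inequalities. So all these itineraries are constant on the connected set. Conversely, prescribing them imposes linear conditions and determines $\cD$. This proves convexity.

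Let $E$ be the set where these half-trajectories meet the lines $L_j$ and $L'_j$. It is closed and discrete in each line. Its points move continuously, and they never collide, as a collision would change $\cD$. For two values of $(y,f)$ we thus get, on each line, an increasing bijection between the two sets $E$.

Extend it affinely between consecutive points of $E$, and by a translation on unbounded complementary intervals. These maps commute with the gluings and with the passage through the gates. Extend them along horizontal segments, and then to the singular points.
\end{proof}

Write $z\to z'$ if $z\neq z'$ and some trajectory not meeting the boundary goes from the singular point $z$ to $z'$. Define
\begin{equation}\label{eq:eta}
\eta(z)=\#\{z'\mid z\to z'\}-\#\{z'\mid z'\to z\},\qquad
\eta_j=-\sum_{z\in J_j}\eta(z).
\end{equation}
Thus $\eta_j$ is the number of pairs $z\to z'$ entering $J_j$ minus the number leaving it. The vector $\eta=(\eta_j)$ is constant on each face.

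\begin{lemma}\label{lem:eta}
Let $F$ be a face and $y\in F$. If $|y_j|>|f|$, then $\eta_jy_j>0$. Moreover $y+\tau\eta\in F$ for all $\tau\ge0$.
\end{lemma}

\begin{proof}
The trajectories crossing the $j$-th core have total height $|y_j|$, and all cross it in the direction given by the sign of $y_j$. Those that meet the boundary have total height at most $|f|$. So if $|y_j|>|f|$, one of them joins two singular points. This gives the first claim.

For each pair $z\to z'$, cut the surface along one connecting trajectory and insert a horizontal strip of height $\tau$. The trajectory meets the lines in a discrete set, disjoint from the $A_j$ and $R_j$. So we obtain a model with the same $\sigma$ and $f$, and the same itineraries of the $T_m$. The number $y_j$ increases by $\tau$ if the trajectory enters $J_j$, decreases by $\tau$ if it leaves $J_j$, and is unchanged otherwise.
\end{proof}

\subsection{The construction}

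\begin{theorem}\label{thm:model}
Let $(\eps,P,f)$ be close enough to $(0,z^{k+1},f_0)$, and let $P\in\cC(\theta,\sigma)$ with $\theta\in\Theta$. Then $\omega[\eps,P,f]$ on $\ov D$ is equivalent to $M(\sigma,y,f)$, where
\begin{equation}\label{eq:y}
y_j=\Im\chi_j(P)+\sum_{l=j+1}^{j+m_j-1}(b_l-a_l)-\frac{m_j}{k+1}\sum_{l\in\Z/k}(b_l-a_l).
\end{equation}
The equivalence respects the points $T_m$ and the sets $J_j$. In particular this describes $\omega_\eps$ for every small $\eps$, with $P=P_\eps$, $f=f_\eps$ and any regular $\theta\in\Theta$.
\end{theorem}

We start from a decomposition into gates, compare \cite{O}.

\begin{lemma}\label{lem:gates}
An admissible field without $\theta$-chord, $\theta\in\Theta$, is equivalent to a model $M(\sigma,y,f)$. Here $f$ is its flux, and $y_j=\Im\int dt$ along a path in the gate $j$ from $T_{2j+1}$ to $T_{2\sigma(j)-1}$. Along a path of such fields with constant multiplicities, $\sigma$ and the sets $J_j$ are constant.
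\end{lemma}

\begin{proof}
A holomorphic vector field has no limit cycle and no hyperbolic sector. By the Poincar\'e--Bendixson theorem, a half $\theta$-trajectory staying in $\ov D$ is periodic or converges to a singular point. One that goes from $\partial D$ into $D$ cannot return, so it converges.

Each arc $A_j$ has one point $p_j$ of $\theta$-tangency. The $\theta$-flow points inwards above $p_j$ and outwards below it. Let $L_j$ be the union of $A_j$, the forward $\theta$-trajectory of its top, and the backward $\theta$-trajectory of its bottom. In the time plane, $L_j$ is a graph over the imaginary axis. The half $\theta$-trajectories issued from $A_j$ fill the region between $L_j$ and the tangent line $\Lambda_j$ at $p_j$. Define $p'_j$ and $L'_j$ from $R_j$ in the same way.

Consider the largest open strip adjacent to $\Lambda_j$ on its right on which the complex flow is defined with values in $D$. Its width is positive, because the closure of the trajectory $\Lambda_j$ meets $\partial D$ only at $p_j$. If the width is infinite, we have a half-plane.

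Otherwise the flow extends to the right side of the strip, since $\omega$ is holomorphic near $\ov D$. That side gives a complete $\theta$-trajectory in $\ov D$. It touches $\partial D$: if not, its closure would be compact in $D$ and the strip could be widened. The contact is a tangency with the domain on the left, so it is at some $p'_l$. Put $\sigma(j)=l$. The symmetric construction from $R_l$ gives the same strip. Hence $\sigma$ is injective, and the remaining exit arcs receive half-planes.

Glue these regions along the rays issued from the $T_m$. We get a complete flat surface with boundary and a local isometry from it to $\ov D$ minus the singular points. This map is a covering, and each boundary point has one preimage, so it is an isomorphism. In particular the gates are disjoint and $\sigma$ is a matching. Reparametrizing the horizontal segments turns the surface into the model.

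For the last claim, take a convergent sequence of fields on the path, all with the same matching $\sigma'$. The segments from $p_j$ to $p'_{\sigma'(j)}$ have bounded length by \eqref{eq:residue}. So a subsequence of these segments, and of their strips, converges. A limit strip has positive width, since otherwise the limit field would have a $\theta$-chord. It is therefore a gate of the limit field. The number of gates is the number of singular points minus one, so the limit matching is $\sigma'$. The segments converge away from the singular points, so the $J_j$ are preserved too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
Let $\omega=\omega[\eps,P,f]$. By \eqref{eq:periods} and \eqref{eq:residue}, the holonomy of a chord of any $\omega^s$ lies within $2C_0$ of some $-\mu_J(P)$. Fix $K$ so large that, for any $2^{k+1}$ numbers of modulus at least $K$, some $\theta\in\Theta$ gives $|w_\theta|>2C_0$ on all of them. Call $\theta\in\Theta$ \emph{good} for $P$ if for every $J$
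\[
|\mu_J(P)|<K\qquad\text{or}\qquad|w_\theta(\mu_J(P))|>2C_0.
\]
Every $P$ has a good direction, and being good is an open condition in $\cP_n$. By Lemmas~\ref{lem:size} and~\ref{lem:long}, we may assume that $\ell(P)>K$ and that all chords are longer than $K+2C_0$. A good $\theta$ is then regular, and no $\omega^s$ has a $\theta$-chord.

\medskip\noindent\textbf{The case of a good direction.}
By Lemma~\ref{lem:gates}, $\omega$ and $P$ have the same matching and the same sets $J_j$ on $D$.

Now enlarge the disk for $P$ to $B(0,R)$, $R\ge r$. After rescaling, this is a path of admissible polynomials on $D$. No $\theta$-chord appears: $P$ satisfies \eqref{eq:concave} for $|z|\ge r$, so a chord of $B(0,R)$ contains one of $D$. For large $R$, the complement of $B(0,R)$ is an arbitrarily small neighborhood of the conical point. The strips found in Lemma~\ref{lem:gates} are then those of Theorem~\ref{thm:DES}, slightly narrowed. So the matching of $\omega$ is $\sigma$, with the same sets $J_j$.

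The counterclockwise arc from $T_{2j+1}$ to $T_{2\sigma(j)-1}$ consists of the $R_l$ and $A_l$ with $j<l<j+m_j$. Formula \eqref{eq:y} now follows from \eqref{eq:residue}, \eqref{eq:periods} and \eqref{eq:total}.

\medskip\noindent\textbf{The general case.}
Let $P^\tau\in\cC(\theta,\sigma)$ have coordinates $\chi_j+\tau\xi_j$, where $\tau\ge0$ and $\xi_j>0$. By Lemma~\ref{lem:size}(3), $P^\tau$ stays close to $z^{k+1}$. Each $\mu_J$ with $J$ proper and non-empty is a nonzero integral linear form in the $\chi_j$. For generic $\xi$ all their real parts tend to $\pm\infty$, so $\theta$ is good for large $\tau$.

The imaginary parts of the periods do not depend on $\tau$. Cover the $\tau$-axis by open intervals, each having a common good direction. On each interval, the first case gives one and the same model for all the fields $\omega[\eps,P^\tau,f]$. So these fields are all equivalent, with the singular points followed by continuity. For large $\tau$ they are equivalent to $M(\sigma,y,f)$.
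\end{proof}

\section{Bifurcation diagram}\label{sec:bif}

From now on $r$ is fixed as above, and then $\eps$ ranges over a small ball $B(0,\rho)\subset\C^q$. A parameter is \emph{structurally stable} if all nearby parameters give equivalent phase portraits on $\ov D$. The other parameters form the \emph{bifurcation locus} $\mathcal B$. Let
\[
\DT_{m,m'}=\{\eps\mid(m,m')\in\cD(\omega_\eps)\},\qquad \DT=\bigcup\DT_{m,m'}.
\]
The \emph{collision locus} $\Delta$ is the proper analytic set where the number of distinct singular points is less than its generic value in the family.

\subsection{Statements}

\begin{theorem}\label{thm:all}
For every unfolding, the following holds when $\rho$ is small.
\begin{enumerate}
\item Let $P_\eps\in\cC(\theta,\sigma)$ with $\theta\in\Theta$, and let $y$ be given by \eqref{eq:y}. Then $\eps\in\DT_{m,m'}$ if and only if $(y,f_\eps)$ lies on the convex wall $W_{m,m'}(\sigma)$.
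\item $\mathcal B=\Delta\cup\DT$, and this set is closed and nowhere dense.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:one}
Let $q=1$, and choose $N$ so that the singular points are holomorphic in $\eps^{1/N}$. For small $\rho$, each $\DT_{m,m'}$ is a finite, possibly empty, union of real analytic arcs from $0$ to $\partial B(0,\rho)$. Each arc has an equation
\[
\arg\eps=\theta_0+g(|\eps|^{1/N}),
\]
with $g$ analytic at $0$ and $g(0)=0$. Any two arcs are equal or disjoint. Up to equivalence, the phase portrait is constant on each arc and on each component of their complement in the punctured disk.
\end{theorem}

For generic families there is exactly one arc for each pair \cite{CR}. This count does not survive in general, as one sees by replacing $\eps$ with a power of $\eps$.

\begin{definition}
A flux is \emph{non-resonant} if $\sum_{j\in I}a_j\ne\sum_{j\in I'}b_j$ for all non-empty $I,I'\subset\Z/k$. A face is \emph{bounded below} if every coordinate $y_j$ is bounded below on it. A \emph{stratum} of a set of parameters is a connected component of a level set of the pair formed by $\cD$ and the number of distinct singular points.
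\end{definition}

By Lemma~\ref{lem:free}, non-resonance of $f_0$ is an open and dense condition on $\omega_0$. It holds for the family \eqref{eq:kostov} when $\Re A(0)\ne0$ and $r$ is small. Indeed, by symmetry all $a_j$ equal some $a$ and all $b_j$ equal some $b$, with $k(b-a)=2\pi\Re A(0)$ and $b/a$ close to $1$.

\begin{theorem}\label{thm:versal}
Assume that the family is versal and that $f_0$ is non-resonant. Then $0$ has arbitrarily small neighborhoods $W$ with the following properties.
\begin{enumerate}
\item The strata of $W$ are in bijection with the pairs $(\sigma,F)$, where $\sigma$ is a matching and $F$ is a face of $(\sigma,f_0)$ that is bounded below.
\item On the stratum of $(\sigma,F)$ the phase portrait is that of $M(\sigma,y,f_0)$, $y\in F$. The stratum is a contractible real analytic manifold with $0$ in its closure. Its dimension is $2|I_\sigma|-h$, where $h$ is the number of double tangent trajectories.
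\item The regions of structural stability correspond to the pairs with $\sigma$ complete and $F$ open. Each of the $4k^2$ sets $\DT_{m,m'}\setminus\Delta$ is a non-empty smooth hypersurface in $W$.
\end{enumerate}
\end{theorem}

\subsection{Description of the bifurcations}

If one sets $f=0$, then \eqref{eq:wall} expresses that an incoming and an outgoing separatrix of $P$ form a homoclinic loop. On the disk this condition is replaced by four parallel ones, one for each choice of an endpoint of the entry arc and an endpoint of the exit arc. The inequalities say that the trajectory does not leave the disk on the way. A wall ends where its trajectory acquires an intermediate tangency.

In the rest of this subsection the family is versal and $f_0$ is non-resonant. The itineraries with a single gate give the hyperplanes
\[
y_j\in\{0,\ a_j,\ -b_{\sigma(j)},\ a_j-b_{\sigma(j)}\}.
\]
For a complete matching they cut out $4^k$ boxes that are bounded below. So there are at least $\frac{4^k}{k+1}\binom{2k}{k}$ regions of structural stability. For $k=1$ there is no other wall, and there are exactly $4$ regions.

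\begin{example}
Let $k=2$ and $\sigma(j)=j$. The eight lines above cut the plane into $25$ regions. The other eight walls are the half-lines
\[
y_j+y_{j-1}=u-v,\quad y_j>u,\qquad u\in\{0,a_j\},\quad v\in\{0,b_{j-1}\}.
\]
They start at vertices of the grid. By non-resonance they are disjoint and pass through no other vertex.

When $u=0$, such a half-line crosses $y_j=a_j$, and also $y_j=a_j-b_j$ if $a_j>b_j$. When $v=0$, it crosses $y_{j-1}=-b_{j-1}$, and also $y_{j-1}=a_{j-1}-b_{j-1}$ if $a_{j-1}<b_{j-1}$. There are no other crossings, so there are $12$ in all. This gives $25+8+12=45$ open faces.

The walls have $24$ ends at infinity, so $21$ of these faces are bounded. Among the unbounded ones, one quadrant and six half-strips are bounded below, for a total of $28$. The other complete matching is a mirror image and gives the same count. Hence there are exactly $56$ regions of structural stability.
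\end{example}

\subsection{Proofs}

\subsubsection{Arbitrary families}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Point (1) is Theorem~\ref{thm:model} combined with Proposition~\ref{prop:walls}.

Let $\eps_0\notin\Delta\cup\DT$. For $\eps$ near $\eps_0$ the polynomials $P_\eps$ lie in one cell, and $(y,f_\eps)$ is continuous. The first $k$ steps of the trajectories of the $T_m$ are decided by strict inequalities, and a double tangent trajectory has at most $k$ steps. So $\cD$ remains empty near $\eps_0$, and $\eps_0$ is stable by Proposition~\ref{prop:trivial}.

Next we show that $\DT$ has empty interior. Let $X$ be the finite covering of $B(0,\rho)\setminus\Delta$ on which the singular points are numbered. By \eqref{eq:residue}, a double tangency implies one of finitely many real analytic equations on $X$,
\begin{equation}\label{eq:dt}
\Im\mu_J(\omega_\eps)=\Im\int_\beta dt,
\end{equation}
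where $\beta$ is a boundary arc between tangency points.

Suppose that \eqref{eq:dt} holds identically on a component $X_0$ of $X$. Then $|\Im\mu_J|\le C_0$ on $X_0$, so $\psi=\tanh(\mu_J/2C_0)$ satisfies $|\psi|<1$. The symmetric functions of the values of $\psi$ over $\eps$ extend holomorphically across $\Delta$. The largest modulus of these values thus extends to a continuous plurisubharmonic function on $B(0,\rho)$, at most $1$ and less than $1$ off $\Delta$. By the maximum principle it is less than $1$ at $0$. Therefore $\mu_J$ is bounded on $X_0$ near $\eps=0$.

By Lemma~\ref{lem:long}, such a set $J$ comes from no chord once $\rho$ is reduced. Then $\DT\setminus\Delta$ lies in the projection of finitely many proper real analytic subsets of $X$, so it has empty interior.

An equivalence preserves the number of singular points and the existence of a double tangent trajectory.\footnote{This remains true for homeomorphisms of the open disk. A trajectory reaching $\partial D$ does so at a tangency point exactly when some trajectories tending to it follow it arbitrarily close to the boundary and then return to a fixed compact subset of $D$.} So no point of $\Delta\cup\DT$ is stable.
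\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Put $\eps=\delta^N$ and $\delta=se^{i\alpha}$. We may assume that $\Delta\subset\{0\}$. The periods are meromorphic in $\delta$. By Lemma~\ref{lem:long}, only the equations \eqref{eq:dt} in which $\mu_J$ has a pole are relevant, say $\mu_J\sim c\,\delta^{-\nu}$ with $\nu\ge1$. After multiplication by $s^\nu$ such an equation is analytic in $(s,\alpha)$ and reads
\[
\Im(ce^{-i\nu\alpha})+O(s)=0.
\]
By the implicit function theorem its solutions form $2\nu$ arcs $\alpha=\alpha(s)$, analytic at $s=0$. Two such arcs are equal or disjoint for small $s>0$.

Along one of these arcs, each $\mu_J(P_\eps)$ that is not identically zero has a limit direction. Choose $\theta\in\Theta$ parallel to none of them. For small $s$, the polynomial $P_\eps$ then stays in one cell $\cC(\theta,\sigma)$. The finitely many functions in \eqref{eq:wall} are meromorphic in $s$, so each has a constant sign, possibly zero, for small $s>0$. Hence $\cD$ is constant on the arc. The last claim follows from Proposition~\ref{prop:trivial}.
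\end{proof}

\subsubsection{The strata at constant flux}

Let $\cW_L=\{P\in\cP\mid\ell(P)>L\}$. By Lemma~\ref{lem:size}(2), these sets form a basis of neighborhoods of $z^{k+1}$. The next statement does not require non-resonance.

\begin{proposition}\label{prop:frozen}
For large $L$, the strata of the family $\omega[0,P,f_0]$, $P\in\cW_L$, are in bijection with the pairs $(\sigma,F)$ such that $F$ is bounded below. Each is contractible, has $z^{k+1}$ in its closure, and has the phase portrait of its face.
\end{proposition}

\begin{proof}
Take $L>2C_0$. By \eqref{eq:y}, $|y_j-\Im\chi_j|\le|f_0|$. So Lemma~\ref{lem:eta} gives, in every cell with $\theta\in\Theta$,
\begin{equation}\label{eq:sign}
|\Im\chi_j|>2C_0\quad\Longrightarrow\quad\eta_j\Im\chi_j>0.
\end{equation}

Let $Z$ be a level set of $\cD$ in $\cW_L\cap\cP_n$. Near a point of $Z$, if all its double tangencies persist, then no new one appears. So $Z$ is locally an affine subspace in period coordinates.

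The numbers $\eta(z)$ of \eqref{eq:eta} depend only on the phase portrait, and they are locally constant on $Z$. Consider the flow given in period coordinates by
\[
\dot\mu(z)=i\eta(z),\qquad\text{that is,}\qquad\dot\chi_j=i\eta_j\ \text{ in every cell.}
\]
By Lemma~\ref{lem:eta} it preserves $\cD$ and $\eta$ in positive time.

\medskip\noindent\textbf{The flow is defined on $Z$ for all positive times.}
Call a saddle connection \emph{steep} if $|\Im\chi|\ge|\Re\chi|$. Its direction then lies in the interior of $\Theta$, up to orientation. If it is shortest in its direction, it is a core by Lemma~\ref{lem:short}(1). Since $|\Im\chi|>L$, the number $|\Im\chi|$ is then strictly increasing, by \eqref{eq:sign}. For a saddle connection that is not steep, $\|\chi\|=|\Re\chi|$ is locally constant.

By Lemma~\ref{lem:short}(2), $\ell$ does not decrease along the flow. By Lemma~\ref{lem:size}(1), every orbit can therefore be continued inside some cell for a time that is bounded below.

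\medskip\noindent\textbf{Trapping sets.}
Fix $\theta=3\pi/4$, so that $w_\theta(\chi)=(\Re\chi+\Im\chi)/\sqrt2$. Let $F$ be a face of $(\sigma,f_0)$ that is bounded below. Then all $\eta_j\ge0$ on $F$, by Lemma~\ref{lem:eta}. Define $V(\sigma,F)$ by the conditions
\[
y\in F,\qquad \Re\chi_j>L\ \text{ if }\eta_j=0,\qquad w_\theta(\chi_j)>2L\ \text{ if }\eta_j>0.
\]
When $\eta_j=0$ we have $|\Im\chi_j|\le2C_0$, so all the widths are positive. Thus $V(\sigma,F)$ is a non-empty convex subset of $\cC(\theta,\sigma)$. A non-empty sum of numbers $\chi_j$ has $w_\theta>2L$ or real part larger than $L$, so $V(\sigma,F)\subset\cW_L$.

These sets are pairwise disjoint, forward invariant, and open in their level sets. Letting all $\Re\chi_j\to+\infty$ shows that they accumulate at $z^{k+1}$.

\medskip\noindent\textbf{Every orbit is trapped.}
Along an orbit, each $\mu_J$ is constant or has argument tending to $\pm\pi/2$. A shortest saddle connection parallel to $e^{i\theta}$ would be steep, so its holonomy would not be constant. Hence $\theta$ is regular for all large times. The orbit then stays in one cell $\cC(\theta,\sigma)$, with $y$ in one face $F$.

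The widths remain positive, so all $\eta_j\ge0$. By Lemma~\ref{lem:eta}, all $y_j\ge-|f_0|$ on $F$, so $F$ is bounded below. If $\eta_j>0$, then $w_\theta(\chi_j)\to\infty$. If $\eta_j=0$, the inequalities $\|\chi_j\|>L$, $|\Im\chi_j|\le2C_0$ and $w_\theta(\chi_j)>0$ give $\Re\chi_j>L$. So the orbit enters $V(\sigma,F)$.

\medskip
The basins of the trapping sets thus partition $Z$ into open sets. The flow pushes each compact subset of a basin into its convex trapping set. So each basin is a connected manifold with trivial homotopy groups. The basins are therefore the strata, and they are contractible.
\end{proof}

\subsubsection{Versal families}

\begin{proof}[Proof of Theorem~\ref{thm:versal}]
By Theorem~\ref{thm:nf} we may take $P$ as the parameter. Let $f(P)$ be the flux of the corresponding field, and put
\[
f^s(P)=f_0+s\big(f(P)-f_0\big),\qquad 0\le s\le1.
\]
These fluxes are non-resonant on $\cW_{L/2}$ when $L$ is large. We consider the fields $\omega[0,P,f^s(P)]$. For $s=0$ they form the family of Proposition~\ref{prop:frozen}. For $s=1$ they have the same models as the given family. We shall compare the two by an isotopy of each $\cP_n$.

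The derivatives of $f(P)$ with respect to the periods tend to $0$ uniformly as $\ell(P)\to\infty$. Indeed, by Lemma~\ref{lem:size}, $P$ is a small holomorphic function of the periods on a polydisk of radius comparable to $\ell(P)$, and Cauchy's inequalities apply.

\medskip\noindent\textbf{Independence of the double tangencies.}
Suppose that $(P,s)$ has $h$ double tangent trajectories, with sets $K_1,\dots,K_h$ of singular points on their right. They cut $D$ into $h+1$ regions. We claim that each region contains a singular point.

The boundary of a region consists of trajectories and of entire arcs $A_j$, $R_j$. If it contains no arc, it is a periodic orbit and surrounds a singular point. If it contains an arc and the region has no singular point, then $\Im\oint dt=0$ along it is a resonance. This proves the claim.

It follows that the forms $\Im\mu_{K_l}$ are linearly independent on the space of periods with zero sum.

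\medskip\noindent\textbf{Local structure.}
In a cell, write the equations of the $h$ walls as $g_l=0$, where
\[
g_l=-\Im\mu_{K_l}(P)+(\text{a linear form in }f^s(P)).
\]
This is \eqref{eq:wall}, because the trajectory is homotopic to the succession of its cores once the boundary is collapsed to a point. The linear forms involved come from a finite list. So for large $L$ the map $G=(g_1,\dots,g_h)$ is a submersion in $P$, with a uniformly bounded right inverse of its differential.

At nearby points, a trajectory issued from some $T_m$ can reach a tangency point within $k$ steps only by following a chain of the $h$ given trajectories. It passes their successive endpoints at heights that are sums of the $-g_l$. Hence $\cD$ is locally a function of $G$, and it keeps its initial value exactly on $\{G=0\}$. The level sets of $\cD$ are thus real analytic submanifolds of codimension $h$.

\medskip\noindent\textbf{The isotopy.}
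Near each point of $(\cW_{L/2}\cap\cP_n)\times[0,1]$, choose a smooth vector field $\partial_s+\xi$ annihilating $G$. It is tangent to all level sets of $\cD$. Since $\partial_sf^s$ is small, we may require $\sum_z|d\mu(z)(\xi)|\le1$. Both properties are preserved when the fields are glued by a partition of unity.

Along the resulting flow $\cD$ is constant, and $\ell$ varies with speed at most $1$. By Lemma~\ref{lem:size}(1), orbits starting in $\cW_{L-1}$ at $s=0$ or at $s=1$ exist for all $s\in[0,1]$. Let $W$ be the union over $n$ of the time-one images of $\cW_L\cap\cP_n$. Then
\[
\cW_{L+1}\subset W\subset\cW_{L-1}.
\]
The time-one maps send the strata of Proposition~\ref{prop:frozen} diffeomorphically onto the strata of $W$. They preserve the phase portraits, by Proposition~\ref{prop:trivial}. This proves (1) and (2).

The first claim of (3) follows from Theorem~\ref{thm:all}. The set $\DT_{m,m'}\setminus\Delta$ is locally given by one equation $g_l=0$, so it is a smooth hypersurface. To see that it meets $W$, take a complete matching, a point of its wall at flux $f_0$, and large values of the $\Re\chi_j$, and apply the isotopy.
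\end{proof}

\end{document}
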